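\documentclass[11pt]{amsart}
\usepackage{amssymb,booktabs,fullpage,enumitem}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{fct}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\fs}[2]{{}^{#1}#2}
\newcommand{\bd}{\mathrm{bd}}
\newcommand{\M}{\mathcal M}
\newcommand{\app}{{}^\frown}
\newcommand{\restr}{\mathord{\restriction}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\non}{non}
\DeclareMathOperator{\cof}{cof}

\title{Short Proofs for the Topology and Category of Singular Product Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ be a singular cardinal of cofinality $\kappa$. Hayashi and van der Vlugt classified twelve analogues of the Baire and Cantor spaces at $\mu$ up to homeomorphism, and bounded the cardinal characteristics of their $\kappa$-meagre ideals. We give short proofs of the classification and of their lower bounds for the uniformity and cofinality numbers. For $\fs\mu\rho$ with $\rho\in\{2,\kappa,\mu\}$ and the bounded or ${<}\mu$-box topology, the proofs yield exact values: the uniformity is $2^\mu$ and the cofinality is $2^{\rho^{<\mu}}$.
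\end{abstract}

\maketitle

\section{Introduction}

The higher Cantor and Baire spaces $\fs\kappa2$ and $\fs\kappa\kappa$, for a regular cardinal $\kappa$, go back to Sikorski \cite{Sik}. Hung and Negrepontis \cite{HN} showed that they are homeomorphic exactly when $\kappa$ is not weakly compact. At singular cardinals, Stone \cite{Sto} studied $\fs\omega\mu$, Landver \cite{Lan} studied covers by nowhere dense sets, and Andretta and Motto Ros \cite[Proposition~6.6]{AM} compared $\fs\mu2$ with $\fs\mu\mu$ in the bounded topology. Meagre ideals in spaces of large weight were investigated by Brendle \cite{Bre}, for $\fs\kappa2$ with $2^{<\kappa}>\kappa$, and by Brian \cite{Bri}, for completely metrisable spaces.

Hayashi and van der Vlugt \cite{HV} consider the four sets $\fs\kappa\mu$, $\fs\mu2$, $\fs\mu\kappa$ and $\fs\mu\mu$, each with three topologies. Their article has two main results. The first is a classification of the twelve spaces up to homeomorphism. The second is a system of $\mathsf{ZFC}$ bounds for the cardinal characteristics of the $\kappa$-meagre ideals. We give simpler proofs of both.

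In the classification, every homeomorphism comes from cutting a sequence into words or blocks, so we need neither strong homogeneity nor the Hung--Negrepontis theorem. The two long arguments in that part of \cite{HV} also disappear. The recursion and case distinction for weakly compact $\kappa$, credited there to Sakai, are replaced by a look at one subspace. The tree construction for strong limit $\mu$ is replaced by the textbook chain condition for partial functions.

For the cardinal characteristics, we attach at most $\kappa$ \emph{labels} to each point, in such a way that omitting any given label is a nowhere dense property. This one device replaces the collapsing forcings, the coding by order types and all but one of the tree constructions of \cite{HV}. The remaining tree is replaced by a set with a one-line definition. For $\fs\mu\rho$ with the bounded or ${<}\mu$-box topology, we obtain
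\[
\add=\cov=\kappa^+,\qquad \non=2^\mu,\qquad \cof=2^{\rho^{<\mu}}.
\]
The last two values are the largest that the size and cellularity of the space allow, so they subsume the lower bounds of \cite{HV} for these spaces.

Several ingredients are borrowed. The fronts in Lemma~\ref{normal} are modelled on the open partitions in \cite[\S\,2]{HV}, and fronts are also concatenated in \cite{Bre}. Labels abstract the use of the sets $\{x\mid\gamma\notin\ran(x)\}$ in \cite[\S\S\,2--3]{Bri} and \cite[\S\,4]{HV}. Brendle \cite{Bre} obtained a maximal cofinality number from an almost disjoint family of functions, when a large enough one exists. We use traces on small sets instead, as in Hausdorff's construction of an independent family \cite{Hau}. Finally, Theorem~\ref{dom} follows the strategy of \cite{Bre} and \cite[\S\,6]{HV}, with a simpler nowhere dense set.

\subsection{Overview of this paper}
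Section~\ref{top} proves the classification (Theorem~\ref{main}). Section~\ref{cat} introduces labels and computes additivity and covering numbers. Sections~\ref{unif} and~\ref{cofin} treat the uniformity and cofinality numbers. We do not revisit the consistency results of \cite{HV}, its section on bounding and dominating numbers, or its results specific to the ideals of $\fs\mu2$ and $\fs\mu\kappa$ in the ${<}\kappa$-box topology. No result of \cite{HV} is used in our proofs.

\subsection{Preliminaries}
Throughout, $\mu$ is singular and $\kappa=\cf(\mu)$, where $\kappa=\omega$ is allowed. We fix a strictly increasing sequence of cardinals $\langle\mu_\xi\mid\xi<\kappa\rangle$ cofinal in $\mu$, with $\mu_0\geq\kappa^+$. We write $\fs\delta\rho$ for a set of functions and $\rho^\delta$ for its size. By $\cf([\nu]^\kappa)$ we mean the least size of a $\subseteq$-cofinal subset of $[\nu]^{\leq\kappa}$. We need the following standard facts; see \cite[Chapter~5]{Jec} and \cite[Theorem~II.1.6]{Kun}.

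\begin{fct}\label{facts}\leavevmode
\begin{enumerate}
\item If $\lambda$ is regular and $\rho\geq2$, then $(\rho^{<\lambda})^{<\lambda}=\rho^{<\lambda}$. In particular $\kappa^{<\kappa}=2^{<\kappa}$.
\item $(2^{<\mu})^\kappa=2^\mu$.
\item \textup{($\Delta$-system lemma.)} Let $\lambda<\theta$ be regular, with $|\alpha|^{<\lambda}<\theta$ for all $\alpha<\theta$. Then every $\theta$-sequence of sets of size ${<}\lambda$ has a subsequence of length $\theta$ whose pairwise intersections all coincide.
\end{enumerate}
\end{fct}

\section{The topological classification}\label{top}

\subsection{The spaces}
Let $\delta\in\{\kappa,\mu\}$ and let $\rho\geq2$ be a cardinal. A partial function $s$ from $\delta$ to $\rho$ determines the \emph{cone} $[s]=\{x\in\fs\delta\rho\mid s\subseteq x\}$. If $\dom(s)$ is an ordinal below $\delta$, we call $s$ a \emph{word}. Each of our topologies has as its base the cones of certain partial functions, called its \emph{conditions}. In the \emph{bounded} space $(\fs\delta\rho,\bd)$ the conditions are the words. In the \emph{${<}\lambda$-box} space $(\fs\delta\rho,\lambda)$, for $\lambda\in\{\kappa,\mu\}$, they are the partial functions of size ${<}\lambda$. Note that $(\fs\kappa\rho,\kappa)=(\fs\kappa\rho,\bd)$.

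As in \cite{HV}, we call $\kappa$ \emph{weakly compact} if every open cover of $(\fs\kappa2,\kappa)$ has a subcover of size ${<}\kappa$. This includes $\kappa=\omega$.

\begin{thm}[Hayashi and van der Vlugt]\label{main}
The twelve spaces fall into the following four kinds, and spaces of different kinds are not homeomorphic.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The bounded spaces on $\fs\kappa\mu$, $\fs\mu2$, $\fs\mu\kappa$ and $\fs\mu\mu$, the first of which equals $(\fs\kappa\mu,\kappa)$. Their weights are $\mu^{<\kappa}$, $2^{<\mu}$, $2^{<\mu}$ and $\mu^{<\mu}$, and two of them are homeomorphic if and only if their weights agree.
\item The spaces $(\fs\mu\rho,\kappa)$ for $\rho\in\{2,\kappa,\mu\}$. The first two are homeomorphic if and only if $\kappa$ is not weakly compact. Each of them is homeomorphic to the third if and only if $\mu\leq2^{<\kappa}$.
\item The spaces $(\fs\mu\rho,\mu)$ for $\rho\in\{2,\kappa,\mu\}$. The first two are homeomorphic. They are homeomorphic to the third if and only if $\mu$ is not a strong limit.
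\item The discrete space $(\fs\kappa\mu,\mu)$.
\end{enumerate}
\end{thm}

\subsection{Topological invariants}
We first separate the four kinds. Only kind (d) has isolated points. In kinds (a) and (c), a point is the intersection of $\kappa$ open sets, namely cones of its initial segments. This fails in kind (b), where $\kappa$ conditions mention at most $\kappa<\mu$ coordinates. In kind (a), those $\kappa$ cones form a local base. In kind (c) there is no local base of size $\kappa$: given basic neighbourhoods $[x\restr A_\xi]$ for $\xi<\kappa$, pick $\alpha_\xi\in\mu\setminus A_\xi$, and observe that $[x\restr\{\alpha_\xi\mid\xi<\kappa\}]$ contains none of them.

To distinguish spaces of the same kind, we use the usual chain condition \cite[Lemma~VII.6.10]{Kun}. We recall its proof, since it covers the singular case too.

\begin{lmm}\label{cc}
For $\lambda\in\{\kappa,\mu\}$, every disjoint family of nonempty open sets in $(\fs\mu\rho,\lambda)$ has size at most $\rho^{<\lambda}$.
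\end{lmm}
\begin{proof}
Let $\sigma$ be regular, and consider $(\rho^{<\sigma})^+$ partial functions into $\rho$, each of size ${<}\sigma$. By Fact~\ref{facts}, we may assume that their domains form a $\Delta$-system. Two of them agree on the root, and so are compatible. Taking $\sigma=\kappa$ proves the case $\lambda=\kappa$. If $\lambda=\mu$, take $\sigma=\mu_\xi^+$. A family of pairwise incompatible conditions then has at most $\rho^{\mu_\xi}$ members of size ${\leq}\mu_\xi$, and hence at most $\kappa\cdot\rho^{<\mu}=\rho^{<\mu}$ members in all.
\end{proof}

\subsection{The bounded spaces}
A \emph{front} of $\fs\delta\rho$ is a set of words such that each $x\in\fs\delta\rho$ extends exactly one of them.

\begin{lmm}\label{normal}
Let $\nu=\rho^{<\delta}$. If $\fs\delta\rho$ has a front of size at least $\kappa$, then it has a front of size $\nu$, and $(\fs\delta\rho,\bd)$ is homeomorphic to $(\fs\kappa\nu,\kappa)$.
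\end{lmm}
\begin{proof}
Let $H$ be the given front, and choose $\ell\colon H\to\delta$ with cofinal range. Let $\langle\delta_\xi\mid\xi<\kappa\rangle$ be increasing and cofinal in $\delta$, with $\delta_0>0$. Then
\[
F_\xi=\{u\app t\mid u\in H\text{ and }t\text{ is a word of length }\ell(u)+\delta_\xi\}
\]
is a front whose words have length at least $\delta_\xi$. It has size $\nu$, because the lengths of the freely chosen parts $t$ are cofinal in $\delta$.

Since $\cf(\delta)=\kappa$, a concatenation of fewer than $\kappa$ words is a word. Concatenation therefore defines a map $\prod_{\xi<\kappa}F_\xi\to\fs\delta\rho$. This map is a bijection: once the first $\xi$ words have been read off $x\in\fs\delta\rho$, the remainder has order type $\delta$ and begins with exactly one member of $F_\xi$, and the $\kappa$ words so obtained exhaust $x$. It sends the cone of $\langle w_\eta\mid\eta<\xi\rangle$ onto the cone of the concatenation of the $w_\eta$. These cones form bases of the two spaces, so the map is a homeomorphism.
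\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}\,(a)]
The lemma applies to $\fs\mu\rho$, using the words of length $\kappa$, and to $\fs\kappa\mu$, using the words of length $1$. In each case there are $\nu=\rho^{<\delta}$ basic open sets and $\nu$ disjoint ones, so the weight is $\nu$. By the lemma, $\nu$ determines the space up to homeomorphism. Finally, $\kappa^{<\mu}=2^{<\mu}$.
\end{proof}

\subsection{The \texorpdfstring{${<}\kappa$}{<kappa}-box spaces}
Identifying $\mu$ with $\mu\times\kappa$ exhibits $(\fs\mu\rho,\kappa)$ as the ${<}\kappa$-box product of $\mu$ copies of $(\fs\kappa\rho,\kappa)$. To construct the homeomorphisms, it is thus enough to work with domain $\kappa$. There Lemma~\ref{normal} applies whenever $\rho\geq\kappa$, using the words of length $1$.

\begin{proof}[Proof of Theorem~\ref{main}\,(b)]
Suppose that $\kappa$ is not weakly compact, and take an open cover of $\fs\kappa2$ with no subcover of size ${<}\kappa$. The minimal words whose cones lie inside a member of the cover form a front, necessarily of size at least $\kappa$. As $2^{<\kappa}=\kappa^{<\kappa}$, Lemma~\ref{normal} gives $(\fs\kappa2,\kappa)\cong(\fs\kappa\kappa,\kappa)$.

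Suppose that $\kappa$ is weakly compact. The value at $0$ partitions $(\fs\mu\kappa,\kappa)$ into $\kappa$ nonempty open sets. Assume that $(\fs\mu2,\kappa)$ has such a partition $\{U_\alpha\mid\alpha<\kappa\}$ too. Choose conditions $s_\alpha$ with $[s_\alpha]\subseteq U_\alpha$, and a set $B\in[\mu]^\kappa$ containing all their domains. The subspace
\[
\{x\in\fs\mu2\mid x(\beta)=0\text{ for all }\beta\notin B\}
\]
is a copy of $(\fs\kappa2,\kappa)$ that meets every $U_\alpha$. So fewer than $\kappa$ of the $U_\alpha$ cannot cover it, a contradiction.

If $\mu\leq2^{<\kappa}$, then $2^\lambda\geq\kappa$ for some $\lambda<\kappa$, so the words of length $\lambda$ form a front of $\fs\kappa2$ of size at least $\kappa$. Moreover, $2^{<\kappa}=\kappa^{<\kappa}=\mu^{<\kappa}$ by Fact~\ref{facts}. Hence Lemma~\ref{normal} makes $\fs\kappa2$, $\fs\kappa\kappa$ and $\fs\kappa\mu$ homeomorphic. If instead $2^{<\kappa}<\mu$, then $(\fs\mu\mu,\kappa)$ has $\mu$ disjoint nonempty open sets, and by Lemma~\ref{cc} the other two spaces do not.
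\end{proof}

\subsection{The \texorpdfstring{${<}\mu$}{<mu}-box spaces}
\begin{proof}[Proof of Theorem~\ref{main}\,(c)]
Let $\lambda<\mu$ be infinite, and cut $\mu$ into $\mu$ blocks of size $\lambda$. A set of coordinates has size ${<}\mu$ exactly when it meets fewer than $\mu$ blocks. Thus $(\fs\mu\rho,\mu)\cong(\fs\mu{(\rho^\lambda)},\mu)$. Since $2^\kappa=\kappa^\kappa$, the first two spaces are homeomorphic. If $2^\lambda\geq\mu$ for some $\lambda<\mu$, then $2^\lambda=\mu^\lambda$, and all three are homeomorphic.

If $\mu$ is a strong limit, then Lemma~\ref{cc} bounds the disjoint families of open sets in $(\fs\mu2,\mu)$ by $2^{<\mu}=\mu$. In $(\fs\mu\mu,\mu)$, the words of length $\kappa$ give $\mu^\kappa>\mu$ disjoint cones.
\end{proof}

\section{Labels, and the additivity and covering numbers}\label{cat}

Let $X$ be one of our non-discrete spaces. A subset of $X$ is \emph{$\kappa$-meagre} if it is a union of $\kappa$ nowhere dense sets, and $\M_X$ is the ideal of such sets. The cardinals $\add(\M_X)$, $\cov(\M_X)$, $\non(\M_X)$ and $\cof(\M_X)$ are the least sizes of, respectively, a subfamily of $\M_X$ with union outside $\M_X$, a subfamily covering $X$, a subset of $X$ outside $\M_X$, and a $\subseteq$-cofinal subfamily.

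The union of a chain of fewer than $\kappa$ conditions is a condition. So any condition starts a chain of length $\kappa$ that avoids $\kappa$ given nowhere dense sets one at a time, and the union of this chain extends to a point. It follows that no nonempty open set is $\kappa$-meagre, and that $\kappa^+\leq\add(\M_X)\leq\cov(\M_X)$.

\begin{dfn}
A \emph{labelling} of $X$ by a set $W$ is a map $L\colon X\to[W]^{\leq\kappa}$ such that
\[
N_w=\{x\in X\mid w\notin L(x)\}
\]
is nowhere dense for every $w\in W$.
\end{dfn}

For example, $x\mapsto\ran(x)$ labels $(\fs\kappa\nu,\kappa)$ by $\nu$, and $x\mapsto\ran(x\restr\kappa)$ labels $(\fs\mu\mu,\kappa)$ by $\mu$. By Lemma~\ref{normal}, the first example gives a labelling of $(\fs\kappa\mu,\kappa)$ by a set of size $\mu^{<\kappa}$. In the next example, the labels of a point are the words that it repeats almost throughout some $\mu_\xi$.

\begin{lmm}\label{labels}
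Let $\tau\in\{\bd,\mu\}$ and $W_\eta=\fs{\mu_\eta}\rho$. Then $(\fs\mu\rho,\tau)$ has a labelling by the set $W=\bigcup_{\eta<\kappa}W_\eta$, which has size $\rho^{<\mu}$.
\end{lmm}
\begin{proof}
For $\eta<\xi<\kappa$, cut $\mu_\xi$ into $\mu_\xi$ consecutive intervals of order type $\mu_\eta$. Put $w\in W_\eta$ into $L(x)$ if, for some $\xi>\eta$, the point $x$ copies $w$ on all but fewer than $\mu_\xi$ of these intervals. Each pair $\eta<\xi$ contributes at most one label, so $|L(x)|\leq\kappa$.

Given $w\in W_\eta$ and a condition $s$, choose $\xi>\eta$ with $|s|<\mu_\xi$. Then $\dom(s)$ meets fewer than $\mu_\xi$ of the intervals. Extend $s$ to a condition $t$ with domain $\dom(s)\cup\mu_\xi$ that copies $w$ on all the other intervals. Then $[t]\cap N_w=\varnothing$.
\end{proof}

\begin{thm}
Let $X$ be of kind \textup{(a)} or \textup{(c)}, or let $X=(\fs\mu\mu,\kappa)$. Then $\add(\M_X)=\cov(\M_X)=\kappa^+$.
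\end{thm}
\begin{proof}
We have labelled $X$ by a set of size at least $\mu$. No point has $\kappa^+$ labels, so the sets $N_w$ for any $\kappa^+$ labels $w$ cover $X$.
\end{proof}

\section{Uniformity numbers}\label{unif}

\begin{lmm}\label{nonlemma}
If $X$ has a labelling by a set of size $\nu>\kappa$, then $\nu\leq\cf([\nu]^\kappa)\leq\non(\M_X)$.
\end{lmm}
\begin{proof}
Fewer than $\nu$ sets of size $\kappa$ cannot cover $\nu$, which gives the first inequality. Let $Y\notin\M_X$. For each set $K$ of at most $\kappa$ labels there is $y\in Y\setminus\bigcup_{w\in K}N_w$, and this says that $K\subseteq L(y)$. So $\{L(y)\mid y\in Y\}$ is cofinal.
\end{proof}

\begin{thm}\label{non}\leavevmode
\begin{enumerate}
\item If $X=(\fs\kappa\mu,\kappa)$, then $\mu^{<\kappa}\cdot\cf([\mu]^\kappa)\leq\cf([\mu^{<\kappa}]^\kappa)\leq\non(\M_X)$.
\item If $X=(\fs\mu\rho,\tau)$ with $\rho\in\{2,\kappa,\mu\}$ and $\tau\in\{\bd,\mu\}$, then $\non(\M_X)=2^\mu$.
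\end{enumerate}
\end{thm}
\begin{proof}
Part (1) is Lemma~\ref{nonlemma} with $\nu=\mu^{<\kappa}$, since $\cf([\nu]^\kappa)$ is monotone in $\nu$. For (2), let $\nu=\rho^{<\mu}$. A set of size $\kappa$ has $2^\kappa$ subsets, and $2^\kappa\leq\nu\leq\cf([\nu]^\kappa)$. By Fact~\ref{facts} and Lemmas~\ref{labels} and~\ref{nonlemma},
\[
2^\mu\leq\nu^\kappa\leq2^\kappa\cdot\cf([\nu]^\kappa)=\cf([\nu]^\kappa)\leq\non(\M_X)\leq|X|=2^\mu.\qedhere
\]
\end{proof}

\begin{rmk}
Theorem~\ref{non} contains the $\mathsf{ZFC}$ lower bounds of \cite[\S\,4]{HV} for the spaces of kinds (a) and (c), apart from one comparison between ${<}\kappa$-box spaces. The comparisons between those spaces need no simplification. As observed in \cite{HV}, restricting to $\kappa$ and reducing values modulo $\kappa$ are continuous open surjections. Such maps pull nowhere dense sets back to nowhere dense sets. Hence, in the ${<}\kappa$-box topology, the uniformity numbers of $\fs\kappa\mu$ and $\fs\mu\kappa$ lie between those of $\fs\kappa\kappa$ and $\fs\mu\mu$.
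\end{rmk}

\section{Cofinality numbers}\label{cofin}

For the cofinality, we omit different labels in different parts of the space.

\begin{lmm}\label{glue}
Let $L$ label $X$ by $W$, and let $\langle U_i\mid i\in I\rangle$ be disjoint nonempty open sets. For each $f\colon I\to W$, the set
\[
E_f=\bigcup_{i\in I}\,(U_i\cap N_{f(i)})
\]
is nowhere dense. If $A\in\M_X$ and $i\in I$, then $\{f(i)\mid E_f\subseteq A\}$ has size at most $\kappa$.
\end{lmm}
\begin{proof}
An open set that meets $E_f$ meets some $U_i$. Inside $U_i$, the set $E_f$ agrees with the nowhere dense set $N_{f(i)}$. This proves the first claim. For the second, fix $x\in U_i\setminus A$. If $E_f\subseteq A$, then $x\notin N_{f(i)}$, and so $f(i)\in L(x)$.
\end{proof}

\begin{thm}\label{cof}
Let $X=(\fs\mu\rho,\tau)$ with $\rho\in\{2,\kappa,\mu\}$ and $\tau\in\{\bd,\mu\}$, and let $\nu=\rho^{<\mu}$. Then $\cof(\M_X)=2^\nu$.
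\end{thm}
\begin{proof}
$(\geq)$ Use the labelling of Lemma~\ref{labels}, and let $I=\bigcup_{\eta<\kappa}[W_\eta]^{\leq\kappa^+}$. Since $\mu_\eta\geq\kappa^+$, we have $|W_\eta|^{\kappa^+}=|W_\eta|$, and so $|I|=\nu$. A front of size $\nu$, provided by Lemma~\ref{normal}, gives disjoint nonempty sets $\langle U_a\mid a\in I\rangle$ that are open in both topologies. As $2^{\kappa^+}\leq\nu$, we may fix injections $e_a\colon\mathcal P(a)\to W$. For $Z\subseteq W$, define
\[
f_Z\colon I\to W,\qquad f_Z(a)=e_a(Z\cap a).
\]

Let $A\in\M_X$ and $\mathcal Z=\{Z\subseteq W\mid E_{f_Z}\subseteq A\}$. By Lemma~\ref{glue}, the members of $\mathcal Z$ have at most $\kappa$ different traces on each $a\in I$. They then have at most $\kappa$ different traces on each $W_\eta$, because $\kappa^+$ distinct subsets of $W_\eta$ already differ on a subset of size at most $\kappa^+$. A subset of $W$ is determined by its traces on the $W_\eta$, so $|\mathcal Z|\leq\kappa^\kappa\leq\nu$. Thus one $\kappa$-meagre set serves at most $\nu$ of the $2^\nu$ sets $Z$, and a cofinal family needs $2^\nu$ members.

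$(\leq)$ For a nowhere dense set $N$, take a maximal disjoint family $S$ of basic open sets that miss $N$. Then $X\setminus\bigcup S$ is nowhere dense and contains $N$. By Lemma~\ref{cc}, which also applies to the coarser bounded topology, $|S|\leq\nu$. There are at most $2^\mu\leq2^\nu$ basic open sets, so at most $2^\nu$ sets $X\setminus\bigcup S$ arise in this way. Their unions of length $\kappa$ form a cofinal family of size at most $(2^\nu)^\kappa=2^\nu$.
\end{proof}

Let $\mathfrak d(\nu,\kappa)$ be the least size of a family in $\fs\nu\kappa$ that dominates every member of $\fs\nu\kappa$ everywhere.

\begin{rmk}
Three of the four lower bounds in \cite[\S\,6]{HV} concern spaces covered by Theorem~\ref{cof}, with the same $\nu$. The bound for $(\fs\mu\mu,\bd)$ is $\mathfrak d(\nu,\kappa)$. The bounds for $(\fs\mu\mu,\mu)$ and $(\fs\mu2,\mu)$ are a cardinal $\mathfrak q_\mu(\nu)$, which is by definition the size of a family of functions $\nu\to[\mu]^{<\mu}$. Each of these is at most $2^\nu$, so all three bounds follow. The fourth is our last theorem.
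\end{rmk}

\begin{thm}\label{dom}
If $X=(\fs\kappa\mu,\kappa)$ and $\nu=\mu^{<\kappa}$, then $\mathfrak d(\nu,\kappa)\leq\cof(\M_X)$.
\end{thm}
\begin{proof}
By Lemma~\ref{normal} we may work in $(\fs\kappa\nu,\kappa)$, which has $\nu^{<\kappa}=\nu$ words. Let $\Gamma=\nu\setminus\{0\}$. For $g\colon\Gamma\to\kappa$, put
\[
C_g=\{x\mid\text{whenever }x(\alpha)=0,\text{ there is }\beta<\alpha\text{ with }x(\beta)\neq0\text{ and }\alpha<g(x(\beta))\}.
\]
This set is nowhere dense: the function $g$ is bounded on the nonzero letters of any word, so appending enough zeros to the word gives a cone that misses $C_g$.

Let $A=\bigcup_{\xi<\kappa}A_\xi$, with each $A_\xi$ nowhere dense. For every word $s$, every $\xi<\kappa$ and every $\gamma\in\Gamma$, choose a word $t(s,\xi,\gamma)\supseteq s\app\langle\gamma\rangle$ whose cone misses $A_\xi$, and let $f_{s,\xi}(\gamma)$ be its length. We claim that if $C_g\subseteq A$, then one of the $\nu$ functions $f_{s,\xi}$ dominates $g$.

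Suppose that none does. Starting from $s_0=\varnothing$ and taking unions at limits, choose $\gamma_\xi\in\Gamma$ with $f_{s_\xi,\xi}(\gamma_\xi)<g(\gamma_\xi)$, and let $s_{\xi+1}=t(s_\xi,\xi,\gamma_\xi)$. The point $x=\bigcup_{\xi<\kappa}s_\xi$ lies outside $A$. Every zero of $x$ occurs in some block $s_{\xi+1}\setminus s_\xi$, which begins with the nonzero letter $\gamma_\xi$ and ends below $g(\gamma_\xi)$. Hence $x\in C_g\setminus A$, which proves the claim.

A cofinal family in $\M_X$ therefore yields a dominating family of size at most $\nu\cdot\cof(\M_X)$. This equals $\cof(\M_X)$, since $\nu\leq\non(\M_X)\leq\cof(\M_X)$ by Theorem~\ref{non}.
\end{proof}

\end{document}
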